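\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\ve}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}

\title{Sharp uniform strong laws for the site frequency spectrum of a supercritical branching process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the site frequency spectrum of neutral mutations in a supercritical continuous-time Galton-Watson process with offspring number $\xi$. For fixed $j$ and $E[\xi^3]<\infty$, Gunnarsson, Leder and Zhang proved a strong law for the number of mutations carried by $j$ individuals, both at a large time and when the population first reaches size $N$. We determine how far this law extends when $j$ grows with $N$, and under exactly which assumptions. If $E[\xi;\xi>z]\log z\to0$, the law holds uniformly for $j\le J_N$ if and only if $J_N=o(\sqrt{N/\log N})$. Otherwise it fails on every range $j\le N^\alpha$ with $\alpha>0$. For the number of mutations carried by at least $j$ individuals, the law holds uniformly over the whole range $j=o(N)$ if and only if $E[\xi\log^+\xi]<\infty$. The Kesten-Stigum condition is therefore necessary and sufficient for an almost sure form of the $1/f$ power law.
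\\

\noindent{\bf Keywords:} Site frequency spectrum; Branching processes; Uniform strong laws; Kesten-Stigum condition; Concentration inequalities.\\

\noindent{\bf MSC2020 Classification:} 60J85, 60J80, 60F15, 92D25.
\end{abstract}

\section{Introduction}

The site frequency spectrum (SFS) of a population lists, for each $j\ge1$, the number $S_j$ of mutations carried by exactly $j$ individuals. In a growing population, neutral evolution leaves a characteristic trace on it: the number of mutations carried by at least a fraction $f$ of the individuals is roughly proportional to $1/f$. This power law is used to test for neutrality in tumors and to estimate their mutation rates.

Much of the theory concerns expected values. The $1/f$ law was derived for the mean SFS of a birth-death process by Durrett \cite{durrett} and Bozic et al.~\cite{bozic}, and for deterministic growth by Williams et al.~\cite{williams}. Exact formulas for the mean were given by Gunnarsson, Leder and Foo \cite{glf}. For the random spectrum of a sample, Lambert \cite{lambert} proved a strong law for coalescent point processes, and Schweinsberg and Shuai \cite{ss} proved asymptotic normality for birth-death processes. Cheek and Antal \cite{cheek} found a Cox process limit for the mutations that occupy a positive fraction of a Yule population, in a finite sites model.

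Our starting point is the work of Gunnarsson, Leder and Zhang \cite{glz} on the whole population of a continuous-time Galton-Watson process. Let $\lambda$ be the growth rate, $\nu$ the mutation rate, $p_j(s)$ the probability that an individual has $j$ descendants after time $s$, and $\tau_N$ the first time at which there are at least $N$ individuals. Their main theorem states that if the offspring number $\xi$ has a finite third moment, then for each fixed $j$, almost surely on nonextinction,
\begin{equation}\label{eq:glz}
\frac{S_j(\tau_N)}{N}\to c_j:=\nu\int_0^\infty e^{-\lambda s}p_j(s)\,ds,
\end{equation}
with an analogous limit at fixed times. Ahmed et al.~\cite{afgl,afl} have since obtained strong laws, Poisson limits and central limit theorems for the spectrum of driver mutations in a two-type birth-death process.

A mutation with a fixed number of carriers is too rare to be seen by bulk sequencing, and \eqref{eq:glz} says nothing about the frequencies at which the $1/f$ law is observed. In this work we let $j$ grow with $N$ and ask for almost sure convergence of the relative error, simultaneously for all $j$ in a range. Theorem \ref{thm:point} shows that the optimal range for $S_j$ is $j=o(\sqrt{N/\log N})$, and that the exact condition for it is $E[\xi;\xi>z]\log z\to0$. Theorem \ref{thm:cum} shows that the optimal range for the cumulative spectrum $\sum_{k\ge j}S_k$ is $j=o(N)$, and that the exact condition for it is $E[\xi\log^+\xi]<\infty$. The positive statements hold both at fixed times and at fixed sizes.

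The first theorem rests on an exponential inequality which compares $S_j$ with an integral of the population size and needs no moment beyond the mean. For the second, we enclose the cumulative spectrum between two counting functions that depend on the time and on $j$ through a single parameter, and we prove a strong law for these functions. The converse statements come from the effect of rare large families.

Section \ref{sec:model} describes the model, and Section \ref{sec:results} states the results and compares them with earlier work. Section \ref{sec:main} derives the two theorems from several auxiliary results. Section \ref{sec:app} gives an application to the estimation of the mutation rate. The auxiliary results are proved in Section \ref{sec:proofs}.

\section{Model}\label{sec:model}

\subsection{Branching process model with neutral mutations}

The population starts from one individual. Each individual lives for an exponential time with rate $a>0$ and is then replaced by an independent number of children distributed as $\xi$, where $P(\xi=k)=u_k$. Our only standing assumption is
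\[
1<m:=E[\xi]<\infty .
\]
The population size $Z(t)$ is then finite for all $t$, and $E[Z(t)]=e^{\lambda t}$ with $\lambda:=a(m-1)$. Let $\Omega_\infty$ be the event of nonextinction, and let $p:=P(\Omega_\infty^c)$ and $q:=1-p$. We write
\[
\tau_N:=\inf\{t\ge0:Z(t)\ge N\},\qquad Z^*(t):=\max_{s\le t}Z(s),
\]
$p_{i,j}(t):=P(Z(t)=j\mid Z(0)=i)$ and $p_j:=p_{1,j}$. Let $d:=\gcd\{k-1:u_k>0\}$. All values of $Z$ are congruent to $1$ modulo $d$, and $d=1$ if $u_0>0$.

We view the genealogy as a tree $\T$ with length measure $\ell$. A point $x\in\T$ is an individual together with a time $s_x$ during its life. Let $\T_x$ be the subtree rooted at $x$, and let $Z_x(u)$ be the number of its points at time $s_x+u$. Given the history up to time $s$, the $Z(s)$ subtrees rooted at time $s$ are independent copies of $\T$. For a function $V$ of the tree we write $V_x:=V(\T_x)$. Given $\T$, the mutations form a Poisson process $\Pi$ on $\T$ with intensity $\nu\ell$, where $\nu>0$. They are all distinct and are inherited by all descendants.

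Two conditions on the offspring distribution will appear:
\begin{align}
&\lim_{z\to\infty}E[\xi;\xi>z]\log z=0,\tag{A}\label{A}\\
&E[\xi\log^+\xi]<\infty.\tag{B}\label{B}
\end{align}
Condition \eqref{B} implies \eqref{A}. If $u_k$ is of order $(k^2\log^2k\,\log\log k)^{-1}$, then \eqref{A} holds and \eqref{B} fails. If $u_k$ is of order $(k^2\log^2k)^{-1}$, then $m<\infty$ and both fail. Set
\[
r(z):=E[\xi\min\{1,\xi/z\}],\qquad z\ge1.
\]
Then $r(z)$ decreases to $0$, $zr(z)$ is nondecreasing, and
\[
E[\xi;\xi>z]\le r(z)\le mz^{-1/2}+E[\xi;\xi>\sqrt z].
\]
Hence \eqref{A} is equivalent to $r(z)\log z\to0$.

Throughout, $C$ is a positive deterministic constant that depends only on $a$, $\nu$ and $(u_k)$, and may change from line to line.

\subsection{Asymptotic behavior}

The martingale $e^{-\lambda t}Z(t)$ converges almost surely to a limit $Y$. By the Kesten-Stigum theorem \cite[Section III.7, Theorem 2]{an}, under \eqref{B} we have $E[Y]=1$ and $Y>0$ almost surely on $\Omega_\infty$, while otherwise $Y=0$ almost surely.

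Let $\Phi(y):=E[y^\xi]$ and $F(t,y):=E[y^{Z(t)}]$. Differentiating the backward equation $\partial_tF=a(\Phi(F)-F)$ gives
\begin{equation}\label{eq:dF}
\partial_yF(t,y)=\exp\Big(a\int_0^t\big(\Phi'(F(v,y))-1\big)dv\Big),\qquad 0\le y<1.
\end{equation}
In particular, $\partial_yF(t,p)=e^{-\kappa t}$ with $\kappa:=a(1-\Phi'(p))>0$.

We need two more facts about $Z$. The first concerns the Green function $G(i,j):=\int_0^\infty p_{i,j}(s)\,ds$. We use the convention $0^0=1$.

\begin{lemma}\label{lem:green}
For $i,j\ge1$, $G(i,j)\le Cp^{(i-j)^+}/j$. Moreover, $jG(i,j)\to d/\lambda$ as $i\to\infty$ and $j-i\to\infty$ with $j-i\in d\mathbb{Z}$.
\end{lemma}

The second is a form of the Seneta-Heyde theorem (see \cite{ah}), which describes the growth of $Z$ whether or not \eqref{B} holds.

\begin{lemma}\label{lem:growth}
There is a nonincreasing function $\rho$ with $r/C\le\rho\le Cr$ such that, almost surely on $\Omega_\infty$,
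\begin{equation}\label{eq:growth}
\frac{Z(s)}{Z(t)}=\exp\Big(-\lambda(t-s)+\int_s^t\rho(Z(v))\,dv+o(1)\Big)
\end{equation}
as $s\to\infty$, uniformly in $t\ge s$. Consequently, almost surely on $\Omega_\infty$,
\[
\log Z(t)\sim\lambda t,\qquad Z^*(t)\sim Z(t),\qquad Z(\tau_N)\sim N,
\]
and $e^{\lambda u/2}Z(t-u)/Z(t)$ is bounded over $0\le u\le t<\infty$.
\end{lemma}

Both lemmas are proved in Section \ref{pf:basic}.

\subsection{Site frequency spectrum}

The SFS and the cumulative SFS at time $t$ are
\[
S_j(t):=\#\{x\in\Pi:s_x\le t,\ Z_x(t-s_x)=j\},\qquad M_j(t):=\sum_{k\ge j}S_k(t).
\]
With $c_j$ as in \eqref{eq:glz}, let $b_j:=\sum_{k\ge j}c_k$ and $\J:=\{j\ge1:c_j>0\}$. The set $\J$ consists of the positive sizes that a clone can reach, so $S_j\equiv0$ almost surely for $j\notin\J$. We measure the fixed-size errors by
\[
\Delta_N(J):=\max_{j\in\J,\ j\le J}\Big|\frac{S_j(\tau_N)}{Nc_j}-1\Big|,\qquad
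\Gamma_N(J):=\max_{1\le j\le J}\Big|\frac{M_j(\tau_N)}{Nb_j}-1\Big|.
\]

\section{Results}\label{sec:results}

\subsection{General case}

All almost sure statements in this section are conditional on $\Omega_\infty$. The first theorem concerns the individual entries of the spectrum. Put $h(z):=\sqrt{z/\log z}$.

\begin{theorem}\label{thm:point}
\begin{enumerate}[(1)]
\item Assume \eqref{A}. There are constants $C_1,C_2>0$ such that for every $\ve\in(0,1]$, almost surely,
\begin{equation}\label{eq:pointtime}
\limsup_{t\to\infty}\ \max_{j\in\J,\ j\le\ve h(Z(t))}\Big|\frac{S_j(t)}{c_jZ(t)}-1\Big|\le C_2\ve
\end{equation}
and
\begin{equation}\label{eq:pointsize}
C_1\ve\le\liminf_{N\to\infty}\Delta_N(\ve h(N))\le\limsup_{N\to\infty}\Delta_N(\ve h(N))\le C_2\ve.
\end{equation}
In particular, for a deterministic sequence $J_N\ge1$, $\Delta_N(J_N)\to0$ almost surely if and only if $J_N=o(\sqrt{N/\log N})$.
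\item If \eqref{A} fails, then $\limsup_{N\to\infty}\Delta_N(N^\alpha)>0$ almost surely, for every $\alpha>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Sections \ref{sec:conc}--\ref{sec:necA}.
\end{proof}

The cumulative spectrum obeys a strong law over a much larger range, under a slightly stronger condition.

\begin{theorem}\label{thm:cum}
\begin{enumerate}[(1)]
\item Assume \eqref{B}. Almost surely,
\begin{equation}\label{eq:cumtime}
\lim_{\ve\downarrow0}\ \limsup_{t\to\infty}\ \max_{1\le j\le\ve Z(t)}\Big|\frac{M_j(t)}{b_jZ(t)}-1\Big|=0.
\end{equation}
For a deterministic sequence $J_N\ge1$, $\Gamma_N(J_N)\to0$ almost surely if and only if $J_N=o(N)$.
\item If \eqref{B} fails, then $\limsup_{N\to\infty}\Gamma_N(J_N)=\infty$ almost surely, for every sequence with $J_N(\log N)/N\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Sections \ref{sec:cum} and \ref{sec:necB}.
\end{proof}

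Under \eqref{B}, one may replace $Z(t)$ by $Ye^{\lambda t}$ in \eqref{eq:pointtime} and \eqref{eq:cumtime}, which gives the normalization of the fixed-time result in \cite{glz}. For fixed $j$, neither condition is needed.

\begin{proposition}\label{prop:fixed}
Almost surely,
\[
\lim_{t\to\infty}\sum_{j\ge1}\Big|\frac{S_j(t)}{Z(t)}-c_j\Big|=\lim_{N\to\infty}\sum_{j\ge1}\Big|\frac{S_j(\tau_N)}{N}-c_j\Big|=0.
\]
\end{proposition}

\begin{proof}
Section \ref{pf:fixed}.
\end{proof}

For large $j$, the constants $c_j$ depend on the offspring distribution only through $\lambda$ and $d$, provided \eqref{A} holds.

\begin{proposition}\label{prop:tail}
For all $j\ge1$, $c_j\le C/j^2$. Under \eqref{A},
\[
\lim_{j\to\infty,\ j\in1+d\mathbb{Z}}j^2c_j=\frac{d\nu}{\lambda},\qquad\lim_{j\to\infty}jb_j=\frac\nu\lambda .
\]
\end{proposition}

\begin{proof}
Section \ref{pf:tail}.
\end{proof}

This leads to an almost sure $1/f$ law. Part (2) below describes the frequencies of order $N$, which Theorem \ref{thm:cum} leaves out.

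\begin{corollary}\label{cor}
Under \eqref{B}, the following hold almost surely.
\begin{enumerate}[(1)]
\item We have
\begin{equation}\label{eq:oneoverf}
\lim_{K\to\infty}\ \limsup_{t\to\infty}\ \max_{K\le j\le Z(t)/K}\Big|\frac{jM_j(t)}{Z(t)}-\frac\nu\lambda\Big|=0.
\end{equation}
\item The fraction of the population carrying any given mutation converges. The number $R(f)$ of mutations whose limiting fraction is at least $f$ is finite for $f>0$, and $fR(f)\to\nu/\lambda$ as $f\downarrow0$. If $f\in(0,1)$ is not the limiting fraction of any mutation, then $M_{\lceil fZ(t)\rceil}(t)=R(f)$ for all large $t$.
\end{enumerate}
\end{corollary}

\begin{proof}
Section \ref{sec:cum}.
\end{proof}

\subsection{Special case: Birth-death process}

If $u_0+u_2=1$, then \eqref{B} holds, $d=1$, and $\J$ contains every $j\ge1$. The formula for $c_j$ in \cite[Corollary 1]{glz} and its sum over $j$ read
\[
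c_j=\frac{\nu q}{\lambda}\sum_{k\ge0}\frac{p^k}{(j+k)(j+k+1)},\qquad b_j=\frac{\nu q}{\lambda}\sum_{k\ge0}\frac{p^k}{j+k}.
\]
For the Yule process, for example, $S_j(\tau_N)\sim\nu N/(\lambda j(j+1))$ uniformly for $j=o(\sqrt{N/\log N})$ and $M_j(\tau_N)\sim\nu N/(\lambda j)$ uniformly for $j=o(N)$, almost surely. Neither range can be enlarged.

\subsection{Connection to previous results}

Proposition \ref{prop:fixed} contains Theorem 1 and Proposition 2 of \cite{glz} without the third moment. We do not regard it as essentially new, since for fixed $j$ it can be deduced from Nerman's ratio limit theorem for general branching processes \cite[Theorem 6.3]{nerman}. That theorem, like the central limit theorems in \cite{ikm,bc}, concerns a fixed random characteristic, which here means a fixed $j$. The new content of Theorems \ref{thm:point} and \ref{thm:cum} is the uniformity in $j$, the optimal ranges and the necessary and sufficient conditions.

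A transition near $j=\sqrt N$ is known for the number of subtrees of size $j$ in binary search trees and random recursive trees, whose limit distribution changes there from normal to Poisson \cite{fmp,hj}. For driver mutations, Ahmed et al.~\cite{afgl} locate a similar cutoff, and Ahmed, Foo and Leder \cite{afl} prove a central limit theorem along a sequence $j(t)$ below it. These limit laws describe one frequency at a time, in specific models. Driver clones in \cite{afgl,afl} are also disjoint, whereas neutral clones are nested. Corollary \ref{cor} is an almost sure counterpart, for general offspring distributions, of the results on means in \cite{durrett,bozic,glf} and of the distributional limit in \cite{cheek}.

When \eqref{A} or \eqref{B} fails, we show that the corresponding law breaks down on the stated ranges. We do not determine the smaller range on which it survives.

\section{Proof of Theorems \ref{thm:point} and \ref{thm:cum}}\label{sec:main}

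\subsection{Approximation of $S_j(t)$ and the upper bounds in Theorem \ref{thm:point}}\label{sec:conc}

The idea of comparing the spectrum with an integral of the population size comes from \cite{glz}. Define
\[
\bar S_j(t):=\nu\int_0^tZ(s)p_j(t-s)\,ds,\qquad S^*_j(t):=\nu\int_0^tZ^*(s)p_j(t-s)\,ds .
\]
The next result replaces the second moment estimates used there. It assumes neither \eqref{A} nor \eqref{B}.

\begin{proposition}\label{prop:conc}
\begin{enumerate}[(1)]
\item There are $\theta_0,C_0>0$ such that for all $t\ge0$, $j\ge1$ and $|\theta|\le\theta_0$,
\[
E\Big[\exp\Big(\theta\big(S_j(t)-\bar S_j(t)\big)-C_0\theta^2S^*_j(t)\Big)\Big]\le1.
\]
\item Almost surely on $\Omega_\infty$, for all large $t$ and simultaneously for all $j\ge1$,
\begin{equation}\label{eq:conc}
|S_j(t)-\bar S_j(t)|\le C\Big(\sqrt{t\bar S_j(t)}+t\Big).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
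Sections \ref{pf:exp} and \ref{pf:conc}.
\end{proof}

Assume \eqref{A} and work on $\Omega_\infty$. By Lemma \ref{lem:growth}, $\rho(Z(v))=o(1/v)$, so $\int_{t/4}^t\rho(Z(v))\,dv\to0$. Thus \eqref{eq:growth} gives $Z(t-u)=(1+o(1))e^{-\lambda u}Z(t)$ uniformly for $0\le u\le3t/4$. Since $\int_0^\infty p_j(u)\,du\le C/j$ by Lemma \ref{lem:green}, we have, uniformly in $j$,
\[
\bar S_j(t)=(1+o(1))Z(t)\big(c_j+O(e^{-3\lambda t/4}/j)\big)+O\big(Z^*(t/4)/j\big).
\]
By Proposition \ref{prop:tail}, $c_j\ge1/(Cj^2)$ for $j\in\J$. For $j\in\J$ with $j\le\sqrt{Z(t)}$, both $O$-terms are therefore of relative size at most $e^{-(\lambda/4-o(1))t}$. Hence
\[
\bar S_j(t)=(1+o(1))c_jZ(t)
\]
uniformly over these $j$. If moreover $j\le\ve h(Z(t))$ and $t$ is large, then
\[
\frac{t}{c_jZ(t)}\le\frac{C\ve^2t}{\log Z(t)}\le C\ve^2 .
\]
Dividing \eqref{eq:conc} by $c_jZ(t)$ proves \eqref{eq:pointtime}. Taking $t=\tau_N$ and using $N\le Z(\tau_N)\sim N$ gives the upper bound in \eqref{eq:pointsize}.

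\subsection{The lower bound in \eqref{eq:pointsize}}

Fix $\ve\in(0,1]$ and let $I_N:=\J\cap[\ve h(N)/2,\ve h(N)]$. By Proposition \ref{prop:tail}, for large $N$ the set $I_N$ has at least $N^{2/5}$ elements, and for each $j\in I_N$ the number $\mu:=Nc_j$ satisfies
\[
\frac{\log N}{C\ve^2}\le\mu\le\frac{C\log N}{\ve^2}.
\]
Let $\delta:=C_1\ve$, with $C_1\le1/4$ to be chosen. Let $k$ be the closest integer to $[(1-\delta)\mu,(1+\delta)\mu]$ lying outside this interval, on either side. For large $N$, $|k/\mu-1|\le2\delta$. The inequalities $k!\le e\sqrt k(k/e)^k$ and $y\log y-y+1\le(y-1)^2$ give
\[
e^{-\mu}\frac{\mu^k}{k!}\ge\frac{e^{-4\delta^2\mu}}{e\sqrt{2\mu}}\ge N^{-1/5}
\]
for large $N$, if $C_1$ is small enough, independently of $\ve$. The Poisson distribution is stochastically increasing in its mean. Hence a Poisson variable with an \emph{arbitrary} mean lies outside the interval with probability at least $N^{-1/5}$: use the lower side if its mean is at most $\mu$, and the upper side otherwise.

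Both $\Omega_\infty$ and $\tau_N$ are determined by $\T$. Given $\T$, the variables $S_j(\tau_N)$ count the points of $\Pi$ in disjoint sets, so they are independent and Poisson. Therefore, on $\Omega_\infty$ and for large $N$,
\[
P\big(\Delta_N(\ve h(N))\le\delta\mid\T\big)\le(1-N^{-1/5})^{N^{2/5}}\le e^{-N^{1/5}}.
\]
The Borel-Cantelli lemma completes the proof of \eqref{eq:pointsize}. The last assertion of Theorem \ref{thm:point}(1) follows because $\Delta_N(J)$ is nondecreasing in $J$.

\subsection{Necessity of condition \eqref{A}}\label{sec:necA}

Suppose that \eqref{A} fails. We will show that a weighted sum of the $S_j(\tau_N)$ is too large. We may assume $\alpha\le1/2$. Put $\gamma:=\alpha/4$.

We first choose a subsequence. Let $k(z):=r(z)\log z$, and take $\delta>0$ with $\limsup_{z\to\infty}k(z)>2\delta$. If $k(z)\le\max\{2\delta,k(z^\gamma)/2\}$ held for all large $z$, iteration would give $\limsup k(z)\le2\delta$, because $k$ is locally bounded. So there are arbitrarily large $z$ with $k(z)>2\delta$ and $r(z^\gamma)<(2/\gamma)r(z)$. Taking $N=\lceil z\rceil$ and using the monotonicity of $r(z)$ and $zr(z)$, we find infinitely many integers $N$ with
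\begin{equation}\label{eq:subseq}
r(N)\log N\ge\delta,\qquad r(N^\gamma)\le(3/\gamma)r(N).
\end{equation}
For the rest of this subsection, $N\to\infty$ along these integers.

Let $J:=N^{2\gamma}\le N^{1/4}$, $y:=1-1/J$ and $w_j:=jy^{j-1}$. Then $w_j\le J$ and $\sum_jw_j=J^2=N^\alpha$. By \eqref{eq:dF},
\[
D(u):=e^{-\lambda u}\sum_{j\ge1}w_jp_j(u)=\exp\Big(-a\int_0^u\big(m-\Phi'(F(v,y))\big)dv\Big)\le1 .
\]
Write $I:=\int_0^\infty D(u)\,du$, so that $\sum_jw_jc_j=\nu I$. For $v\le\gamma(\log N)/\lambda$ we have $1-F(v,y)\le e^{\lambda v}/J\le N^{-\gamma}$. Also, $m-\Phi'(1-1/z)\le r(z)$ for $z\ge1$. Thus
\[
D(u)\ge\exp(-a\,u\,r(N^\gamma)),\qquad u\le\gamma(\log N)/\lambda .
\]
By \eqref{eq:subseq}, there is $\delta_1>0$, independent of $N$, such that $D\ge1/2$ on $[0,T]$, where $T:=\delta_1/r(N)$. It follows that
\begin{equation}\label{eq:Dmass}
I\ge\frac{\delta_1}{2m},\qquad\int_{T/2}^\infty D(u)\,du\ge\frac I3 .
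\end{equation}
Since $\rho\ge r/C$, there is also $\delta_2>0$, independent of $N$, such that $e^{\rho(N)u}\ge1+\delta_2$ for $u\ge T/2$.

Now work on $\Omega_\infty$. For $v<\tau_N$ we have $\rho(Z(v))\ge\rho(N)$. Hence \eqref{eq:growth} gives
\begin{align*}
\sum_jw_j\bar S_j(\tau_N)&=\nu\int_0^{\tau_N}Z(\tau_N-u)e^{\lambda u}D(u)\,du\\
&\ge(1-o(1))\nu N\int_0^{3\tau_N/4}e^{\rho(N)u}D(u)\,du .
\end{align*}
Because $D(u)\le Je^{-\lambda u}$ and $\lambda\tau_N\sim\log N$, the integral of $D$ beyond $3\tau_N/4$ tends to $0$. By \eqref{eq:Dmass}, the last expression is at least $(1+\delta_2/3-o(1))\nu NI$.

For any $\ve>0$, \eqref{eq:conc} implies $S_j(\tau_N)\ge(1-\ve)\bar S_j(\tau_N)-C\tau_N(1+1/\ve)$ for all $j$, once $N$ is large. The last term contributes $O(N^\alpha\log N)=o(N)$ to the weighted sum. The indices $j>N^\alpha=J^2$ contribute $o(N)$ to $\sum_jw_jS_j(\tau_N)$, since $\max_{j>J^2}w_j\to0$ and $M_1(\tau_N)=O(N)$ by Proposition \ref{prop:fixed}. Choosing $\ve$ small, we conclude that for large $N$,
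\[
\sum_{j\le N^\alpha}w_jS_j(\tau_N)\ge(1+\delta_2/4)N\sum_{j\le N^\alpha}w_jc_j .
\]
So $\Delta_N(N^\alpha)\ge\delta_2/4$, which proves Theorem \ref{thm:point}(2).

\subsection{Proof of Theorem \ref{thm:cum}(1) and Corollary \ref{cor}}\label{sec:cum}

Let $Y^*:=\sup_{t\ge0}e^{-\lambda t}Z(t)$. For a nonnegative measurable function $V$ of the tree, define
\[
\cN_V(y):=\#\{x\in\Pi:V_x\ge e^{\lambda s_x}/y\},\qquad y>0.
\]
This counts mutations arising at all times. The following strong law is of the type proved by Nerman \cite{nerman}. The difficulty is that the characteristic is supported on the whole real line and that only \eqref{B} is assumed.

\begin{proposition}\label{prop:count}
Assume \eqref{B}. Then $E[Y^*]<\infty$. If $0\le V\le Y^*$, then almost surely $\cN_V(y)<\infty$ for all $y$, and
\[
\lim_{y\to\infty}\frac{\cN_V(y)}{y}=\frac\nu\lambda\,Y\,E[V].
\]
\end{proposition}

\begin{proof}
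Section \ref{pf:count}.
\end{proof}

For an integer $L\ge1$, set
\begin{align*}
V^-&:=1_{\{Y^*<L\}}\inf_{u\ge L}e^{-\lambda u}Z(u),\\
V^+&:=1_{\{Y^*<L\}}\sup_{u\ge L}e^{-\lambda u}Z(u)+1_{\{Y^*\ge L\}}Y^*.
\end{align*}
We claim that for all $t\ge0$ and $j\ge Le^{\lambda L}$,
\begin{equation}\label{eq:sandwich}
\cN_{V^-}(e^{\lambda t}/j)\le M_j(t)\le\cN_{V^+}(e^{\lambda t}/j).
\end{equation}
Let $x\in\Pi$ and $u:=t-s_x\in\mathbb{R}$. Then $x$ is counted by $\cN_V(e^{\lambda t}/j)$ exactly when $V_x\ge je^{-\lambda u}$. Note that $je^{-\lambda u}<L$ forces $u>L$.

If $V^-_x\ge je^{-\lambda u}$, then $je^{-\lambda u}\le Y^*_x<L$, so $u>L$ and $Z_x(u)\ge e^{\lambda u}V^-_x\ge j$. This gives the first inequality. For the second, suppose that $u\ge0$ and $Z_x(u)\ge j$, so that $Y^*_x\ge je^{-\lambda u}$. If $Y^*_x\ge L$, then $V^+_x=Y^*_x\ge je^{-\lambda u}$. If $Y^*_x<L$, then $u>L$ and $V_x^+\ge e^{-\lambda u}Z_x(u)\ge je^{-\lambda u}$. This proves \eqref{eq:sandwich}.

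By dominated convergence, $E[V^\pm]\to E[Y]=1$ as $L\to\infty$. On $\Omega_\infty$ we have $Z(t)\sim Ye^{\lambda t}$ with $Y>0$, so $j\le Z(t)/K$ implies $e^{\lambda t}/j\ge K/(2Y)$ for large $t$. Proposition \ref{prop:count} and \eqref{eq:sandwich} therefore show that the limit in \eqref{eq:oneoverf} is at most $(\nu/\lambda)\max_\pm|E[V^\pm]-1|$. Letting $L\to\infty$ proves \eqref{eq:oneoverf}.

Combining \eqref{eq:oneoverf} with $jb_j\to\nu/\lambda$ for the indices $j\ge K$, and with Proposition \ref{prop:fixed} for the indices $j<K$, gives \eqref{eq:cumtime}. At $t=\tau_N$ this shows that $\Gamma_N(J_N)\to0$ if $J_N=o(N)$. Conversely, suppose that $J_N\ge\delta N$ infinitely often, and choose $f\in(0,\delta)$ such that $\nu/(\lambda f)$ is not an integer. Then $Nb_{\lceil fN\rceil}\to\nu/(\lambda f)$, while $M_{\lceil fN\rceil}(\tau_N)$ is an integer. So $\Gamma_N(J_N)$ does not tend to $0$. This proves Theorem \ref{thm:cum}(1).

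For Corollary \ref{cor}(2), the fraction of individuals carrying $x\in\Pi$ converges to $e^{-\lambda s_x}Y_x/Y$. Hence $R(f)=\cN_V(1/(fY))$ with $V=Y$, and Proposition \ref{prop:count} gives $fR(f)\to\nu/\lambda$. Once $Z(t)\ge Ye^{\lambda t}/2$, every mutation with at least $fZ(t)$ carriers belongs to the finite set counted by $\cN_{Y^*}(2/(fY))$. The last assertion follows from the convergence of these finitely many fractions.

\subsection{Necessity of condition \eqref{B}}\label{sec:necB}

Suppose that \eqref{B} fails. The point is that a very large family lifts all the mutations of its parent to a high frequency at once. We show that for every $K>0$, almost surely on $\Omega_\infty$,
\begin{equation}\label{eq:jackpot}
M_{\lceil KN/\log N\rceil}(\tau_N)\ge\frac{\nu}{3\lambda}\log N\quad\text{for infinitely many }N.
\end{equation}
Since $Nb_{\lceil KN/\log N\rceil}\le C(\log N)/K$ by Proposition \ref{prop:tail}, and $K$ is arbitrary, this proves Theorem \ref{thm:cum}(2).

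Let $\xi_1,\xi_2,\ldots$ be the i.i.d.\ offspring numbers at successive deaths, and let $X_n:=1+\sum_{i\le n}(\xi_i-1)$. On $\Omega_\infty$, $X_n$ is the population size just after the $n$-th death, and $X_n\sim(m-1)n$. As \eqref{B} fails,
\[
\sum_{n\ge2}P(\xi\ge2Kmn/\log n)=\infty .
\]
So almost surely $\xi_n\ge2Kmn/\log n$ for infinitely many $n$, which we call large. By reversing the order of the steps, $P(\max_{i<n}X_i-X_{n-1}\ge\sqrt n)$ is at most the probability that the walk ever descends by $\lceil\sqrt n\rceil$, which is $p^{\lceil\sqrt n\rceil}$. This is summable. Hence, for all but finitely many large $n$, we have $X_n>\max_{i<n}X_i$. For such $n$ and $N:=X_n$, the $n$-th death occurs at time $\tau_N$, and eventually $\xi_n\ge\lceil KN/\log N\rceil$.

Every mutation of the individual who dies at this time has at least $\xi_n$ carriers at time $\tau_N$. The ancestral line of this individual has length $\tau_N$, so given $\T$, the number of its mutations is Poisson with mean $\nu\tau_N$. It is below $\nu\tau_N/2$ with conditional probability at most $e^{-\nu\tau_N/8}$, which is summable along a sufficiently sparse subsequence determined by $\T$. Since $\lambda\tau_N\sim\log N$, \eqref{eq:jackpot} follows.

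\section{Application: Estimation of the effective mutation rate}\label{sec:app}

In \cite{glz}, the effective mutation rate $\nu/\lambda$ of a birth-death process is estimated from the rarest mutations, after first estimating $p$. Corollary \ref{cor} justifies the simpler estimator suggested by the $1/f$ law,
\[
\widehat\mu(f):=f\cdot\#\{\text{mutations carried by at least a fraction $f$ of the population}\}.
\]
Under \eqref{B}, almost surely on $\Omega_\infty$, $\widehat\mu(f)\to\nu/\lambda$ whenever $f\to0$ and $fZ(t)\to\infty$. This holds at fixed times and at fixed sizes, and it requires no knowledge of the offspring distribution or of the population size. Because the convergence in \eqref{eq:oneoverf} is uniform, the threshold $f$ may depend on the data, and averages of $\widehat\mu(f)$ over a window of such thresholds are also consistent. Condition \eqref{B} cannot be dropped. If it fails, \eqref{eq:jackpot} with $K=7$ shows that $\widehat\mu(6/\log N)$, evaluated at $\tau_N$, is at least $2\nu/\lambda$ for infinitely many $N$.

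\section{Proofs}\label{sec:proofs}

Throughout this section, $\eta:=\xi-1$.

\subsection{Proof of Lemmas \ref{lem:green} and \ref{lem:growth}}\label{pf:basic}

\begin{proof}[Proof of Lemma \ref{lem:green}]
Observed at successive deaths, $Z$ is a random walk with steps distributed as $\eta$, stopped at $0$. Each visit to $j$ lasts an exponential time with mean $1/(aj)$. Let $U(k)$ be the expected number of visits to $k\in\mathbb{Z}$ by the unstopped walk started at $0$. The walk is transient, its downward steps have size one, and it ever descends by $k\geq 0$ with probability $p^k$. Hence $U(k)\le U(0)p^{(-k)^+}$ with $U(0)<\infty$, and
\[
G(i,j)=\frac{U(j-i)-p^iU(j)}{aj}.
\]
The renewal theorem on the whole line \cite[Section XI.9]{feller} states that $U(k)\to d/E[\eta]=d/(m-1)$ as $k\to\infty$ in $d\mathbb{Z}$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:growth}]
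Let $\phi(y):=y-\log(1+y)$ and
\[
\rho(z):=aE\big[(z+1)\phi(\eta/(z+1))\big],\qquad z\ge1.
\]
Since $\phi$ is convex with $\phi(0)=0$, $\rho$ is nonincreasing. On $[-1/2,\infty)$, $\phi(y)$ is bounded above and below by constant multiples of $\min\{y^2,|y|\}$. So the contributions of $\{\xi\ge2\}$ to $\rho(z)$ and $r(z)$ are comparable, and they are at least $1/(Cz)$. The contributions of $\{\xi\le1\}$ are at most $C/z$. Thus $r/C\le\rho\le Cr$.

The generator of $Z$ maps $\log(1+z)$ to $\frac z{z+1}(\lambda-\rho(z))$ for $z\ge1$, and to $0$ for $z=0$. The corresponding local martingale has expected total quadratic variation
\[
\sum_{z\ge1}G(1,z)\,az\,E\Big[\log^2\Big(1+\frac\eta{z+1}\Big)\Big]\le CE\Big[\sum_{z\ge1}\log^2\Big(1+\frac\eta{z+1}\Big)\Big]\le C(1+m),
\]
where we used Lemma \ref{lem:green} and $\int_0^\infty\log^2(1+\eta/z)\,dz=C\eta$ for $\eta\ge0$. It therefore converges almost surely. Moreover,
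\[
E\int_0^\infty\frac{1_{\{Z(s)\ge1\}}}{Z(s)}\,ds=\sum_{z\ge1}\frac{G(1,z)}z<\infty,
\]
so the factor $z/(z+1)$ changes the integrated drift by a convergent amount. On $\Omega_\infty$, where $Z(t)\to\infty$, we conclude that
\[
\log Z(t)-\lambda t+\int_0^t\rho(Z(v))\,dv
\]
has a finite limit. This is \eqref{eq:growth}. As $\rho(Z(v))\to0$, we get $\log Z(t)\sim\lambda t$. Also, the exponent in \eqref{eq:growth} is at most $-\lambda(t-s)/2+o(1)$, which gives $Z^*(t)\sim Z(t)$ and the boundedness claim. Finally, letting $s\uparrow t$ gives $Z(t-)\sim Z(t)$, and $Z(\tau_N-)<N\le Z(\tau_N)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tail}}\label{pf:tail}

\begin{proof}
Let $G_\lambda(i,j):=\int_0^\infty e^{-\lambda s}p_{i,j}(s)\,ds$, so that $c_j=\nu G_\lambda(1,j)$. We interpret $e^{-\lambda\cdot\infty}$ as $0$. If $\sigma$ is the hitting time of $j$, optional stopping of the nonnegative martingale $e^{-\lambda t}Z(t)$ gives $E[e^{-\lambda\sigma}]\le1/j$. Hence
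\begin{equation}\label{eq:cjupper}
G_\lambda(1,j)\le E[e^{-\lambda\sigma}]\,G(j,j)\le C/j^2 .
\end{equation}

Now assume \eqref{A}, and let $n\ge2$. Before $\tau_n$ the martingale is at most $ne^{-\lambda t}$, so optional stopping gives $E[e^{-\lambda\tau_n}Z(\tau_n);\tau_n<\infty]=1$. Summing over the state from which the jump at $\tau_n$ is made, and using \eqref{eq:cjupper},
\begin{align*}
O_n&:=E[e^{-\lambda\tau_n}(Z(\tau_n)-n);\tau_n<\infty]\le\sum_{i=1}^{n-1}ai\,G_\lambda(1,i)\,E[(i+\eta-n)^+]\\
&\le C\sum_{i=1}^{n-1}\frac{r(n-i)}i\le Cr(n/2)\log n+\frac Cn\sum_{k\le n/2}r(k)\to0 .
\end{align*}
In particular, $nE[e^{-\lambda\tau_n}]\to1$.

Fix $\ve\in(0,1/4)$, let $j\to\infty$ in $1+d\mathbb{Z}$, and put $n:=\lfloor(1-2\ve)j\rfloor$. By the strong Markov property,
\begin{equation}\label{eq:smp}
G_\lambda(1,j)=E[e^{-\lambda\tau_n}G_\lambda(Z(\tau_n),j);\tau_n<\infty].
\end{equation}
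We have $E[e^{-\lambda\tau_n};Z(\tau_n)>(1-\ve)j]\le O_n/(\ve j)=o(1/j)$. By Lemma \ref{lem:green}, this event contributes $o(j^{-2})$ to \eqref{eq:smp}. For $n\le i\le(1-\ve)j$ with $i\in1+d\mathbb{Z}$, the same lemma gives $jG(i,j)\to d/\lambda$ uniformly. For these $i$, the resolvent identity gives
\begin{align*}
0\le G(i,j)-G_\lambda(i,j)&=\lambda\sum_{k\ge1}G_\lambda(i,k)G(k,j)\\
&\le\frac Cj\sum_{k\ge1}\frac{p^{(i-k)^+}p^{(k-j)^+}}k\le\frac{C\ve+o(1)}j,
\end{align*}
because the terms with $i\le k\le j$ sum to at most $C\ve+o(1)$ and the others to $o(1)$. Substituting into \eqref{eq:smp} yields $j^2G_\lambda(1,j)=d/\lambda+O(\ve)+o(1)$. Letting $\ve\downarrow0$ proves the first limit. The second follows by summation, since $c_j=0$ for $j\notin1+d\mathbb{Z}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:conc}(1)}\label{pf:exp}

Fix $j\ge1$ and let
\[
\ell_j(t):=\ell\{x\in\T:s_x\le t,\ Z_x(t-s_x)=j\}.
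\]
Given $\T$, $S_j(t)$ is Poisson with mean $\nu\ell_j(t)$. On $\{Z(t)=j\}$, the points measured by $\ell_j(t)$ are the common ancestors of all individuals alive at time $t$. They form a single path starting at the root, so $\ell_j(t)\le t$ on this event.

\begin{lemma}\label{lem:exp}
Let $\beta\in\mathbb{R}$ and $\psi(u):=\beta E[e^{\beta\ell_j(u)};Z(u)=j]$. For all $t\ge0$,
\[
E\Big[\exp\Big(\beta\ell_j(t)-\int_0^tZ(s)\psi(t-s)\,ds\Big)\Big]\le1 .
\]
\end{lemma}

\begin{proof}
The function $\psi$ is locally bounded and has the sign of $\beta$. The exponent is the integral with respect to $\ell$ of
\[
\beta1_{\{Z_x(t-s_x)=j\}}-\psi(t-s_x)
\]
over the points $x$ with $s_x\le t$. Let $X_n(t)$ be the same integral restricted to the individuals of the first $n$ generations, with $X_0=0$, and let $H_n(t):=E[e^{X_n(t)}]$. Only finitely many individuals are born by time $t$. By Fatou's lemma, it suffices to show that $H_n\le1$ for all $n$.

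Assume $H_n\le1$, and write $H:=H_{n+1}$ and $B(u):=E[e^{X_{n+1}(u)};Z(u)=j]$. If $\beta\ge0$, then $X_{n+1}(u)\le\beta\ell_j(u)$, and if $\beta<0$, then $X_{n+1}(u)\ge\beta\ell_j(u)$. In both cases,
\begin{equation}\label{eq:B}
\beta B(u)\le\psi(u).
\end{equation}
Let $\zeta$ be the lifetime of the initial individual, and let $X'$ be the contribution of all other individuals to $X_{n+1}(t)$. Then
\[
E[e^{X'}]=e^{-at}+\int_0^tae^{-a(t-u)}\Phi(H_n(u))\,du\le1 .
\]
In particular, $H$ is locally bounded. For $0\le s\le\zeta\wedge t$, put
\[
X^{(s)}:=X'+\int_s^{\zeta\wedge t}\big(\beta1_{\{Z(t)=j\}}-\psi(t-v)\big)dv .
\]
Then $X^{(0)}=X_{n+1}(t)$, so
\[
e^{X_{n+1}(t)}=e^{X'}+\int_0^{\zeta\wedge t}\big(\beta1_{\{Z(t)=j\}}-\psi(t-s)\big)e^{X^{(s)}}ds .
\]
Given $\zeta>s$, the pair $(X^{(s)},Z(t))$ is distributed as $(X_{n+1}(t-s),Z(t-s))$. Taking expectations,
\[
H(t)=e^{-at}+\int_0^te^{-a(t-u)}\big(a\Phi(H_n(u))+\beta B(u)-\psi(u)H(u)\big)du .
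\]
Thus $H$ is absolutely continuous with $H(0)=1$. By \eqref{eq:B} and $\Phi(H_n)\le1$, it satisfies $H'\le(a+\psi)(1-H)$ almost everywhere. Hence $(H(t)-1)\exp(\int_0^t(a+\psi(u))\,du)$ is nonincreasing, and $H\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conc}(1)]
Let $0\le v<u$. If $Z(u)=j$ and $\ell_j(u)>v$, then one individual alive at time $v$ has $j$ descendants at time $u$ and the others have none. Since $p_0(u-v)\le p$, \eqref{eq:dF} gives
\[
P(Z(u)=j,\ \ell_j(u)>v)\le\partial_yF(v,p_0(u-v))\,p_j(u-v)\le e^{-\kappa v}p_j(u-v).
\]
For $|\beta|\le\kappa/2$, the bound $|e^{\beta l}-1|\le|\beta|\int_0^le^{|\beta|v}dv$ then shows that
\[
|\psi(u)-\beta p_j(u)|\le\beta^2\int_0^ue^{-\kappa v/2}p_j(u-v)\,dv .
\]
Put $u=t-s$, multiply by $Z(s)$, integrate over $s$, and use $Z(s)\le Z^*(s+v)$. This gives
\[
\int_0^tZ(s)\psi(t-s)\,ds\le\frac\beta\nu\bar S_j(t)+\frac{2\beta^2}{\kappa\nu}S^*_j(t).
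\]
Take $\beta=\nu(e^\theta-1)$, with $|\theta|\le\theta_0$ and $\theta_0$ small enough. Since $\bar S_j\le S_j^*$, the right-hand side is at most $\theta\bar S_j(t)+C_0\theta^2S_j^*(t)$ for a suitable $C_0$. Finally, $E[e^{\theta S_j(t)}\mid\T]=e^{\beta\ell_j(t)}$, so the claim follows from Lemma \ref{lem:exp}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:conc}(2)}\label{pf:conc}

\begin{proof}
Let $K_n:=e^{(\lambda+1)n}$, and divide $[n,n+1]$ into cells of length $\delta_n:=1/\lceil e^{(2\lambda+3)n}\rceil$. Their endpoints are called grid points. Since $e^{-\lambda t}Z(t)$ converges, almost surely $Z^*(n+1)\le K_n$ for all large $n$. While $Z\le K_n$, deaths and mutations occur at total rate at most $(a+\nu)K_n$. So the probability that $Z^*(n+1)\le K_n$ and some cell contains two such events is at most $(a+\nu)^2K_n^2\delta_n\le Ce^{-n}$. Thus, for large $n$, each cell contains at most one event.

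Apply part (1) and Markov's inequality to each grid point $t'$, each $j\le K_n$, and each $\theta=\pm\theta_0/k$ with $k$ an integer in $[1,K_n]$. There are at most $Ce^{(4\lambda+5)n}$ such triples. By the Borel-Cantelli lemma, almost surely for large $n$, all of them satisfy
\[
|S_j(t')-\bar S_j(t')|\le\frac{(4\lambda+6)nk}{\theta_0}+\frac{C_0\theta_0S^*_j(t')}k .
\]
As $S_j^*(t')\le\nu(n+1)K_n$, we may take $k=1+\lfloor(S^*_j(t')/n)^{1/2}\rfloor$. This gives
\begin{equation}\label{eq:grid}
|S_j(t')-\bar S_j(t')|\le C\Big(\sqrt{nS^*_j(t')}+n\Big).
\end{equation}

For $t\in[n,n+1]$, one of the endpoints $t'$ of its cell satisfies $S_j(t)=S_j(t')$ for all $j$. The backward equation gives $|p_j'|\le a$. Hence $\bar S_j$ and $S_j^*$ change by at most $\nu K_n(1+a(n+1))\delta_n=o(1)$ between $t$ and $t'$. So \eqref{eq:grid} holds, with a larger constant, for all $t\in[n,n+1]$ and $j\le K_n$. For $j>K_n$ we have $S_j(t)=0$ and $\bar S_j(t)\le\nu K_nG(1,j)\le C$, so it holds for these $j$ as well.

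On $\Omega_\infty$, Lemma \ref{lem:growth} provides a finite random $T$ with $Z^*(s)\le2Z(s)$ for $s\ge T$. Therefore $S^*_j(t)\le2\bar S_j(t)+\nu TZ^*(T)\le2\bar S_j(t)+t$ for all large $t$ and all $j$, which yields \eqref{eq:conc}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:fixed}}\label{pf:fixed}

\begin{proof}
Work on $\Omega_\infty$. By Lemma \ref{lem:growth} and dominated convergence,
\[
\sum_{j\ge1}\Big|\frac{\bar S_j(t)}{Z(t)}-c_j\Big|\le\nu\int_0^\infty\Big|1_{\{u\le t\}}\frac{Z(t-u)}{Z(t)}-e^{-\lambda u}\Big|du\to0 .
\]
In particular, $\sum_j\bar S_j(t)=O(Z(t))$. With $J:=e^{\lambda t/2}$, \eqref{eq:conc} and the Cauchy-Schwarz inequality give
\[
\sum_{j\le J}|S_j(t)-\bar S_j(t)|=O\big(\sqrt{tJZ(t)}+tJ\big)=o(Z(t)).
\]
Let $\Lambda(t):=\sum_jjS_j(t)$. The process $e^{-\lambda t}\Lambda(t)$ is a nonnegative submartingale with mean $\nu t$. By Doob's inequality, it exceeds $n^3$ on $[0,n]$ with probability at most $\nu/n^2$. Hence $\Lambda(t)\le(t+1)^3e^{\lambda t}$ for large $t$, and $\sum_{j>J}S_j(t)\le\Lambda(t)/J=o(Z(t))$. Since $\sum_{j>J}c_j\to0$, the fixed-time limit follows. The fixed-size limit then follows from $Z(\tau_N)\sim N$.
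\end{proof}

\subsection{Proof of Proposition \ref{prop:count}}\label{pf:count}

We start with a variance bound that involves only the mean of $Z$.

\begin{lemma}\label{lem:var}
Let $g(s,\T)\in[0,1]$ be measurable, $\gamma(s):=E[g(s,\T)]$ and $T<\infty$. Then
\[
E\bigg[\bigg(\sum_{x\in\Pi,\ s_x\le T}g(s_x,\T_x)-\nu\int_0^TZ(s)\gamma(s)\,ds\bigg)^2\bigg]\le\nu\int_0^T(1+2\nu s)e^{\lambda s}\gamma(s)\,ds .
\]
\end{lemma}

\begin{proof}
Let $Q(s):=\sum_{x\in\T:\,s_x=s}(g(s,\T_x)-\gamma(s))$. By the branching property, $E[Q(s)^2]\le e^{\lambda s}\gamma(s)$. Given $\T$, the difference in the statement has mean $\nu\int_0^TQ(s)\,ds$. Its conditional variance has expectation at most $\nu\int_0^Te^{\lambda s}\gamma(s)\,ds$. It therefore suffices to show that
\begin{equation}\label{eq:cov}
E[Q(s)Q(s')]\le e^{\lambda s'}\gamma(s'),\qquad s<s'.
\end{equation}
Split both sums according to the subtrees rooted at time $s$. Given the history up to time $s$, these contribute i.i.d.\ centered square-integrable pairs $(g_i-\gamma(s),Q_i)$. Here $g_i\in[0,1]$, and $Q_i$ is the part of $Q(s')$ that comes from the $i$-th subtree. Hence $E[Q(s)Q(s')]=e^{\lambda s}E[g_1Q_1]$. Now $g_1Q_1$ is at most the sum of $g(s',\T_x)$ over the points $x$ of the first subtree at time $s'$. This sum has mean $e^{\lambda(s'-s)}\gamma(s')$, which proves \eqref{eq:cov}.
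\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
The integrability of $Y^*$ is classical (see \cite{ah}), and we recall the argument. Let $Y_1,Y_2,\ldots$ be independent copies of $Y$. As $E[Y]=1$, the law of large numbers shows that $\delta:=\inf_{k\ge1}P(Y_1+\cdots+Y_k\ge k/2)>0$. The branching property at the first time that $e^{-\lambda t}Z(t)$ exceeds $y$ gives $P(Y\ge y/2)\ge\delta P(Y^*>y)$. So $E[Y^*]<\infty$, and the function
\[
\pi(v):=e^{\lambda v}P(Y^*\ge e^{\lambda v}),\qquad v\in\mathbb{R},
\]
has the finite integral $E[Y^*]/\lambda$.

We now use a truncation in time, in the spirit of Kolmogorov's proof of the strong law. Fix $\ve>0$, and put $y_n:=(1+\ve)^n$, $t_n:=(\log y_n)/\lambda$ and $T_n:=t_n+y_{n+1}$. Every mutation counted by $\cN_V(y_n)$ lies in the set
\[
\T^{(n)}:=\{x\in\T:e^{-\lambda s_x}Y^*_x\ge1/y_n\}.
\]
Since $e^{-\lambda s_x}Y_x^*=\sup_{t\ge s_x}e^{-\lambda t}Z_x(t-s_x)$, this set contains all ancestors of each of its points. The expected number of its points at time $t_n+v\geq 0$ is $y_n\pi(v)$. If it has a point later than $T_n$, then it has one at time $t_n+v$ for every $v\in[y_n,y_{n+1}]$. Averaging Markov's inequality over these $v$, we obtain
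\[
P\big(\T^{(n)}\text{ has a point later than }T_n\big)\le\frac1\ve\int_{y_n}^{y_{n+1}}\pi(v)\,dv .
\]
This is summable in $n$. So almost surely, for large $n$, $\cN_V(y_n)$ equals the finite number
\[
A_n:=\#\{x\in\Pi:s_x\le T_n,\ V_x\ge e^{\lambda s_x}/y_n\}.
\]

Let $\bar A_n:=\nu\int_0^{T_n}Z(s)P(V\ge e^{\lambda s}/y_n)\,ds$. Lemma \ref{lem:var} and the substitution $s=t_n+v$ give
\[
\sum_n\frac{E[(A_n-\bar A_n)^2]}{y_n^2}\le C\sum_n\frac{1+t_n}{y_n}\int_{\mathbb{R}}\pi(v)\,dv+C\int_0^\infty v\,\pi(v)\sum_{n:\,y_{n+1}\ge v}\frac1{y_n}\,dv .
\]
The inner sum is at most $(1+\ve)^2/(\ve v)$, so the right-hand side is finite. Thus $(A_n-\bar A_n)/y_n\to0$ almost surely. On the other hand,
\[
\frac{\bar A_n}{y_n}=\nu\int_{-t_n}^{y_{n+1}}e^{-\lambda(t_n+v)}Z(t_n+v)\,e^{\lambda v}P(V\ge e^{\lambda v})\,dv\to\frac\nu\lambda\,Y\,E[V]
\]
by dominated convergence, the integrand being at most $Y^*\pi(v)$. This proves the limit along the sequence $y_n$. Since $\cN_V$ is nondecreasing, the upper and lower limits of $\cN_V(y)/y$ are within a factor $1+\ve$ of this value. Letting $\ve\downarrow0$ along a sequence completes the proof.
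\end{proof}

\end{document}
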